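\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Filt}{\operatorname{Filt}}
\newcommand{\gen}{\operatorname{gen}}
\newcommand{\cogen}{\operatorname{cogen}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\lMod}[1]{#1\text{-}\mathrm{Mod}}
\newcommand{\lmod}[1]{#1\text{-}\mathrm{mod}}
\newcommand{\CWide}{\mathbf{CWide}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Fcal}{\mathcal{F}}
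\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\N}{\mathbb{N}}

\begin{document}
\title{Large semibricks and wide coreflective subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a dichotomy for the category of all modules over an artin algebra: it has finitely many wide coreflective subcategories if the algebra is $\tau$-tilting finite, and a proper class of them otherwise. In the second case there are semibricks of every cardinality, and the assertion that all wide subcategories closed under coproducts are coreflective is equivalent to Vop\v{e}nka's principle. For the Kronecker algebra this answers a question of Krause and Stevenson: the derived category of the projective line has a proper class of strictly localizing subcategories beyond the known ones.
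\end{abstract}

\section{Introduction}

Let $\Lambda$ be an artin algebra. A subcategory of $\lMod\Lambda$ is wide if it is closed under kernels, cokernels and extensions, and it is coreflective if its inclusion has a right adjoint. Angeleri H\"ugel and Sentieri \cite{AS} construct subcategories with both properties from the torsion pairs in $\lmod\Lambda$. As an application, they show that $\Lambda$ is $\tau$-tilting finite exactly when $\lMod\Lambda$ has finitely many wide subcategories closed under coproducts \cite[Theorem 5.9]{AS}. For tame hereditary algebras, they describe the perpendicular categories ${}^{\perp_{0,1}}\Pcal$ of sets of indecomposable pure-injective modules in terms of wide subcategories of $\lmod\Lambda$ \cite[Theorem 7.1]{AS}. They leave open whether any other wide coreflective subcategory exists, even over the Kronecker algebra.

All the subcategories just mentioned can be indexed by a set. The aim of this paper is to show that no set suffices for the whole collection $\CWide(\Lambda)$ of wide coreflective subcategories, unless this collection is finite.

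\medskip

{\bf Theorem A} (Theorem~\ref{thm:dichotomy})
{\it The following statements are equivalent for an artin algebra $\Lambda$.
\begin{itemize}
\item[(i)] $\Lambda$ is $\tau$-tilting finite.
\item[(ii)] $\CWide(\Lambda)$ is a set.
\item[(iii)] Every wide coreflective subcategory of $\lMod\Lambda$ is closed under products.
\item[(iv)] The torsion classes in $\lMod\Lambda$ form a set.
\item[(v)] The bricks in $\lMod\Lambda$ form a set, up to isomorphism.
\item[(vi)] Every semibrick in $\lMod\Lambda$ is finite.
\end{itemize}
If they fail, then the power set of any set embeds in the poset $\CWide(\Lambda)$.}

\medskip

Condition (ii) strengthens \cite[Theorem 5.9]{AS}, and condition (iii) gives a positive answer to \cite[Questions 5.11(2)]{AS}. Conditions (iv) and (v) strengthen the characterizations of $\tau$-tilting finiteness by large torsion classes in \cite{AMV} and by the absence of large bricks in \cite{Se}. The finitely generated analogue of (vi) is Enomoto's semibrick conjecture \cite{En}; see \cite{As2,NI} for its status, and \cite{MP,Sch} for recent progress on the related brick version of the second Brauer--Thrall conjecture. We neither use nor prove these conjectures. Our bricks have infinite length.

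Our construction also decides when closure under coproducts is enough for a wide subcategory to be coreflective. The answer involves Vop\v{e}nka's principle, a large cardinal axiom which is not provable from the usual axioms of set theory if these are consistent.

\medskip

{\bf Theorem B} (Theorem~\ref{thm:VP})
{\it Let $\Lambda$ be a $\tau$-tilting infinite artin algebra. Then every wide subcategory of $\lMod\Lambda$ closed under coproducts is coreflective if and only if Vop\v{e}nka's principle holds.}

\medskip

For the Kronecker algebra, the question raised in \cite{AS} is a reformulation of a problem of Krause and Stevenson \cite{KS}. The localizing subcategories of the derived category of a noetherian affine scheme correspond to the sets of points \cite{Ne}. Krause and Stevenson classify the cohomological localizing subcategories for the projective line, and ask whether there are others. We exhibit one in Example~\ref{ex:Kronecker}: it is generated by the sheaf of rational functions with at most simple poles in a given countably infinite set of points. In fact, much more is true.

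\medskip

{\bf Theorem C} (Theorem~\ref{thm:derived})
{\it Let $\Dcal$ be the unbounded derived category of $\mathrm{Qcoh}\,\mathbb P^1_k$ for a field $k$, or of $\lMod\Lambda$ for a $\tau$-tilting infinite artin algebra $\Lambda$. Then $\Dcal$ has a proper class of strictly localizing subcategories. All localizing subcategories of $\Dcal$ are strictly localizing if and only if Vop\v{e}nka's principle holds.}

\medskip

The sufficiency of Vop\v{e}nka's principle is due to Ad\'amek and Rosick\'y \cite{AR} in Theorem B, and to Casacuberta, Guti\'errez and Rosick\'y \cite{CGR} in Theorem C. The new part is its necessity.

The proofs build on several earlier ideas. Ringel \cite{R2} found orthogonal infinite dimensional bricks inside the generic Kronecker module, and it was proposed in \cite{AS} to study their left perpendicular categories. We use their transfinite extensions instead, and we find substitutes for them over every $\tau$-tilting infinite algebra. Here our starting point is a maximal torsion class which is not functorially finite, as in \cite{Se}. To produce larger bricks we use vector spaces with distinguished subspaces, in the tradition of Corner \cite{Co}, together with Prze\'zdziecki's method of linearizing graphs \cite{Prz,GP}. Large bricks alone do not give wide subcategories closed under coproducts: one has to control morphisms into unions of chains. This is the purpose of the notion of a \emph{tight} semibrick.

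\bigskip

{\bf Structure of the paper.} In Section 2 we attach a wide subcategory to every tight semibrick and treat the Kronecker example. In Section 3 we show that every $\tau$-tilting infinite algebra has a tight semibrick of cardinality $2^{\aleph_0}$. Section 4 turns it into tight semibricks of arbitrary size. Theorems A, B and C are proved in Section 5.

\bigskip

{\bf Notation.} Throughout, $\Lambda$ is an artin algebra, $\lMod\Lambda$ is the category of left $\Lambda$-modules, and $\lmod\Lambda$ is the subcategory of finitely generated ones. We write $\Scal^{\perp_0}$ for the modules $Y$ with $\Hom(\Scal,Y)=0$, and ${}^{\perp_{0,1}}\Scal$ for the modules $X$ with $\Hom(X,\Scal)=0=\Ext^1(X,\Scal)$. The quotients, respectively submodules, of finite direct sums of copies of $M$ form $\gen M$, respectively $\cogen M$.

A \emph{brick} is a module, of any size, whose endomorphism ring is a division ring. A \emph{semibrick} is a class of bricks with no nonzero morphisms between distinct members. The algebra $\Lambda$ is \emph{$\tau$-tilting finite} if $\lmod\Lambda$ has finitely many bricks up to isomorphism, see \cite[Theorem 4.2]{DIJ}.

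We work in von Neumann--Bernays--G\"odel set theory with choice, and we call a collection of subcategories a set if it can be indexed by a set. References to \cite{AS} follow the numbering of the arXiv version.

\section{Filtrations by bricks}

By a theorem of Ringel \cite{R1}, the finite extensions of a semibrick form a wide subcategory. In this section we give a condition under which the same holds for transfinite extensions. We then use torsion pairs to find semibricks satisfying it.

\begin{de}
Let $\Scal$ be a class of modules.

(1) An \emph{$\Scal$-filtration} of a module $Y$ is a continuous well-ordered chain of submodules $(Y_\alpha)_{\alpha\le\lambda}$ with $Y_0=0$ and $Y_\lambda=Y$, such that each factor $Y_{\alpha+1}/Y_\alpha$ is zero or isomorphic to a member of $\Scal$. The modules admitting one form the class $\Filt\Scal$.

(2) A semibrick $\Scal$ is \emph{tight} if for every $\Scal$-filtration $(Y_\alpha)_{\alpha\le\lambda}$ with $\lambda$ a limit ordinal, every morphism $X\to Y_\lambda$ with $X\in\Scal$ has its image in some $Y_\alpha$ with $\alpha<\lambda$.
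\end{de}

Clearly, a subclass of a tight semibrick is tight.

\begin{prop}\label{prop:filt}
Let $\Scal$ be a tight semibrick. The following statements hold true.
\begin{enumerate}
\item Let $(Y_\beta)$ be an $\Scal$-filtration of $Y$, and let $f:X\to Y$ be nonzero with $X\in\Scal$. Then $f$ is injective and $Y_{\beta+1}=Y_\beta\oplus f(X)$ for some $\beta$. In particular, $X$ is isomorphic to a factor of the filtration.
\item $\Filt\Scal$ is a wide subcategory closed under coproducts.
\item $\Filt\Scal$ is coreflective if and only if $\Scal$ is a set.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By tightness, the least $\alpha$ with $f(X)\subseteq Y_\alpha$ is a successor $\beta+1$. The induced map $X\to Y_{\beta+1}/Y_\beta$ is nonzero, hence an isomorphism.

(2) Closure under extensions and coproducts follows by concatenating filtrations. Let $f:X\to Y$ be a morphism, where $X$ and $Y$ have $\Scal$-filtrations $(X_\alpha)$ and $(Y_\beta)$. Call a submodule $I\subseteq Y$ \emph{adapted} if for every $\beta$ the module $Y_{\beta+1}\cap(Y_\beta+I)$ equals $Y_\beta$ or $Y_{\beta+1}$. In this case the modules $(Y_\beta+I)/I$ form an $\Scal$-filtration of $Y/I$. The union of a chain of adapted submodules is adapted.

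We show by induction that each $I_\alpha=f(X_\alpha)$ is adapted. Only the successor step needs an argument. Apply (1) to the induced map
\[
f_\alpha:X_{\alpha+1}/X_\alpha\longrightarrow Y/I_\alpha
\]
and the induced filtration of $Y/I_\alpha$. Either $f_\alpha=0$, or $f_\alpha$ is injective and factoring out its image kills one factor and leaves the others unchanged. In both cases $I_{\alpha+1}$ is adapted.

Hence $f(X)$ is adapted, and the cokernel of $f$ lies in $\Filt\Scal$. The chain $(X_\alpha\cap\ker f)$ has factors $\ker f_\alpha$. Since each $f_\alpha$ is zero or injective, this is an $\Scal$-filtration of $\ker f$.

(3) If $\Scal$ is a set, then $\Filt\Scal$ is precovering \cite{St}, and a precovering subcategory closed under cokernels is coreflective, see \cite[Lemma 4.5]{AS}. Conversely, let $Y\to E$ be a coreflection of an injective cogenerator $E$. Then $\Hom(X,Y)\cong\Hom(X,E)\neq0$ for all $X\in\Scal$. By (1), all members of $\Scal$ occur as factors of one filtration of $Y$, so they form a set.
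\end{proof}

Now fix a torsion pair $(\bft,\bff)$ in $\lmod\Lambda$. Its direct limit closure $(\Tcal,\Fcal)$ is the torsion pair in $\lMod\Lambda$ generated by $\bft$, see \cite{CB} or \cite[Theorem 2.8]{AS}. Thus $\Fcal=\bft^{\perp_0}$ is closed under direct limits, and every module in $\Tcal$ is the directed union of its submodules in $\bft$.

\begin{de}
(1) A morphism is \emph{dense} if its cokernel lies in $\Tcal$. A submodule is dense if its inclusion is.

(2) \cite{En} A nonzero module in $\bff$ is \emph{$\bff$-simple} if all its proper quotients lie in $\bft$.

(3) A \emph{chain module} is a module $W$ of infinite length which is the union of a chain $W_0\subseteq W_1\subseteq\cdots$ of $\bff$-simple submodules.
\end{de}

We will use the following elementary facts without comment. Compositions and finite direct sums of dense morphisms are dense. If $u$ is dense and $F\in\Fcal$, then $\Hom(u,F)$ is injective. A nonzero morphism into an $\bff$-simple module is dense, and a nonzero morphism from an $\bff$-simple module to a module in $\Fcal$ is injective. Every nonzero module in $\bff$ has an $\bff$-simple quotient, namely a nonzero quotient in $\bff$ of least length. Hence $\bff$ is the extension closure of the $\bff$-simple modules.

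A chain module $W$ lies in $\Fcal$, and each $W_n$ is dense in $W$. It follows that every nonzero morphism from $W$ to a module in $\Fcal$ is injective, and that $\Hom(W,-)$ preserves coproducts of modules in $\Fcal$.

\begin{lem}\label{lem:chain}
Let $W$ be a chain module, let $\Scal\subseteq\Fcal$, and let $(Y_\alpha)_{\alpha\le\lambda}$ be an $\Scal$-filtration.
\begin{enumerate}
\item If $\lambda$ is a limit ordinal, every morphism $W\to Y_\lambda$ has its image in some $Y_\alpha$ with $\alpha<\lambda$.
\item If $\Hom(W,\Scal)=0$, then $\Hom(W,Y_\lambda)=0$.
\end{enumerate}
In particular, every semibrick consisting of chain modules is tight.
\end{lem}

\begin{proof}
Since $\Fcal$ is closed under extensions and direct limits, it contains all $Y_\lambda/Y_\alpha$. In (1), the image of $W_0$ lies in some $Y_\alpha$ with $\alpha<\lambda$, and the induced map $W/W_0\to Y_\lambda/Y_\alpha$ is zero. Statement (2) follows from (1) by induction on $\lambda$.
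\end{proof}

This is already enough to answer the question of Krause and Stevenson.

\begin{ex}\label{ex:Kronecker}
Let $\Lambda$ be the Kronecker algebra over a field $k$, and let $\bff$ be the class of preprojective modules. Its indecomposable objects are $\bff$-simple. The generic module $G$ is the representation $k(T)\rightrightarrows k(T)$ given by the identity and by multiplication with $T$. It is a directed union of indecomposable preprojective modules.

Let $Z$ be a countable set of monic irreducible polynomials, and consider the fractions $a/q$ where $q$ is a product of distinct members of $Z$. Those with $\deg a<\deg q$ at the source, and those with $\deg a\le\deg q$ at the sink, form a subrepresentation $P(Z)\subseteq G$. For linear polynomials, these are the modules of Ringel \cite{R2}. If $Z$ is finite, $P(Z)$ is indecomposable preprojective.

Assume that $Z$ is infinite, so that $P(Z)$ is a chain module. An endomorphism is determined by the image $r$ of $1$, so it is multiplication by $r$. Then all powers of $r$ lie in $P(Z)$, which forces $r\in k$. By Lemma~\ref{lem:chain} and Proposition~\ref{prop:filt}, the subcategory $\Filt\{P(Z)\}$ is wide and coreflective.

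This subcategory contains no nonzero finite dimensional module. It does not contain $G$ either, because all proper quotients of $G$ are torsion and $G\not\cong P(Z)$. On the other hand, the classification in \cite{KS}, see also \cite[Section 8]{AS}, shows that for a set $\Pcal$ of indecomposable pure-injectives, the category ${}^{\perp_{0,1}}\Pcal$ is zero or contains $G$ or a nonzero finite dimensional module. So $\Filt\{P(Z)\}$ is not of this form.

Under the derived equivalence with $\mathbb P^1_k$, the module $P(Z)$ corresponds to the sheaf of rational functions with at most simple poles, all located in $Z$. This sheaf therefore generates a strictly localizing subcategory which is missing from the list in \cite{KS}.
\end{ex}

\section{Chain modules over $\tau$-tilting infinite algebras}

This section is devoted to the following result.

\begin{thm}\label{thm:seeds}
Let $\Lambda$ be a $\tau$-tilting infinite artin algebra. For a suitable torsion pair in $\lmod\Lambda$, there is a semibrick $\Ccal$ of cardinality $2^{\aleph_0}$ which consists of chain modules and satisfies $\Hom(W_n,W')\neq0$ for all $W,W'\in\Ccal$ and all $n$.
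\end{thm}

We first reduce to algebras over a field. Every brick is annihilated by one of the finitely many maximal ideals $\mathfrak m$ of the center of $\Lambda$. So some $\overline\Lambda=\Lambda/\mathfrak m\Lambda$ is $\tau$-tilting infinite. Given a torsion pair $(\overline\bft,\overline\bff)$ in $\lmod{\overline\Lambda}$, let $(\bft,\bff)$ be the torsion pair in $\lmod\Lambda$ generated by $\overline\bft$. Then $\overline\bff$-simple modules are $\bff$-simple, so the theorem for $\overline\Lambda$ implies the theorem for $\Lambda$.

For the rest of the section, $\Lambda$ is thus a $\tau$-tilting infinite finite dimensional algebra over an arbitrary field $k$. We write $\widetilde{\mathbf F}(M)$ for the smallest torsionfree class in $\lmod\Lambda$ containing $M$. We need three known results.
\begin{itemize}
\item[(T1)] \cite{AuS,Sm} For a torsion pair $(\bft,\bff)$ in $\lmod\Lambda$, the following are equivalent: $\bft$ is functorially finite; $\bff$ is functorially finite; $\bft=\gen T$ for some $T$; $\bff=\cogen N$ for some $N$.
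\item[(T2)] \cite[Theorems 3.8 and 3.1]{DIJ} Some torsion class is not functorially finite. If $\bft\subsetneq\bft'$ are torsion classes and $\bft'$ is functorially finite, then there is a functorially finite torsion class $\bft''$ with $\bft\subseteq\bft''\subsetneq\bft'$.
\item[(T3)] \cite{As1,KY} If $P$ is a brick and $\widetilde{\mathbf F}(P)$ is functorially finite, then $P[1]$ belongs to a simple-minded collection. Hence the class of $P$ is part of a basis of $K_0(\lmod\Lambda)$.
\end{itemize}

By (T1), the union of a chain of torsion classes which are not functorially finite is again not functorially finite. By Zorn's lemma we can therefore fix a torsion pair $(\bft,\bff)$ such that \emph{$\bff$ is not functorially finite, but every torsionfree class properly contained in $\bff$ is}.

\begin{lem}\label{lem:minimal}
The following statements hold true.
\begin{enumerate}
\item Every $\bff$-simple module embeds properly in another one, and hence in a chain module.
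\item Let $Y\in\Fcal$ be infinite dimensional with a finite dimensional dense submodule. Then $\Hom(M,Y)$ is infinite dimensional for every nonzero $M\in\bff$. In particular, any two $\bff$-simple modules embed in a third one.
\item There is an integer $c$ such that $\dim\End(P)\le c$ for all $\bff$-simple modules $P$.
\end{enumerate}
\end{lem}

\begin{proof}
We first show that $\bff\neq\widetilde{\mathbf F}(M)$ for all $M\in\bff$. Otherwise, Zorn's lemma yields a maximal proper torsionfree subclass of $\bff$. Its torsion class $\bft'$ is functorially finite, and no torsion class lies strictly between $\bft$ and $\bft'$. By (T2), $\bft$ is functorially finite, a contradiction.

(1) Let $P$ be $\bff$-simple. The torsionfree class $\bff\cap P^{\perp_0}$ is a proper subclass of $\bff$, so it equals $\cogen N$ for some $N$. Choose an $\bff$-simple module $P'$ outside $\widetilde{\mathbf F}(N\oplus P)$. Then $\Hom(P,P')\neq0$ and $P'\not\cong P$.

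(2) The smallest torsion class $\bft'$ containing $\bft$ and $M$ has torsionfree class $\bff'=\bff\cap M^{\perp_0}\subsetneq\bff$. So $\bft'=\gen T$ and $\bff'=\cogen N$. Let $Y_0\subseteq Y$ be finite dimensional and dense, and set $h=\dim\Hom(Y_0,N)$.

The module $Y$ is the directed union of the finite dimensional submodules $Y'$ in which $Y_0$ is dense. For each of them $\dim\Hom(Y',N)\le h$, so the largest quotient of $Y'$ in $\bff'$ embeds in $N^h$. Thus the trace of $T$ in $Y'$ has bounded codimension, and $\Hom(T,Y)$ is infinite dimensional.

Now $T$ has a finite filtration whose factors lie in $\bft$ or are quotients of $M$. As $\Hom(\bft,Y)=0$, the space $\Hom(M,Y)$ must be infinite dimensional. For the last assertion, take for $Y$ a chain module containing one of the two given modules.

(3) The class $\widetilde{\mathbf F}(P)\subsetneq\bff$ is functorially finite. By (T3), the multiplicities $m_1,\dots,m_n$ of the simple modules $S_1,\dots,S_n$ in $P$ have greatest common divisor $1$. Let $Q_i$ be the projective cover of $S_i$ and $d_i=\dim\End(S_i)$. Then $\dim\End(P)$ divides $\dim\Hom(Q_i,P)=m_id_i$ for all $i$. Hence it divides $c=d_1\cdots d_n$.
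\end{proof}

The endomorphism ring of a chain module is a domain. So it is a division ring, unless it contains an element which is transcendental over $k$. Such an element yields a useful sequence of submodules.

\begin{lem}\label{lem:t}
Let $t$ be a transcendental endomorphism of a chain module $Y$, and let $P=Y_0$. Choose an $\bff$-simple module $M\subseteq Y$ containing $P+tP$, and put $L_m=M+tM+\dots+t^mM$. Then $P$ is dense in each $L_m$, and the numbers $\dim L_{m+1}/L_m$ are positive and non-increasing.
\end{lem}

\begin{proof}
Put $L_{-1}=P$. For $m\ge0$, the map $t$ induces an epimorphism $L_m/L_{m-1}\to L_{m+1}/L_m$, and $L_0/L_{-1}$ is torsion. This proves everything except positivity. If $L_{m+1}=L_m$, then a nonzero polynomial in $t$ vanishes on $L_m$. It then vanishes on $Y$, which is impossible.
\end{proof}

Our proof splits into two cases, governed by the following notion.

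\begin{de}
An $\bff$-simple module $P$ is \emph{local} if there is no dense morphism from $P$ to a direct sum of two $\bff$-simple modules.
\end{de}

For the preprojective modules over the Kronecker algebra, every $\bff$-simple module is local. We start with the opposite situation.

\begin{prop}\label{prop:nonlocal}
If no $\bff$-simple module is local, then there is a semibrick of $2^{\aleph_0}$ chain modules.
\end{prop}

\begin{proof}
\emph{Step 1: For every $\bff$-simple module $M$ and every $r\ge1$, there is a dense morphism $M\to N^r$ with $N$ an $\bff$-simple module.}
Suppose that $M\to N^r$ is dense. There is a dense morphism $N\to N_1\oplus N_2$ with $\bff$-simple $N_1,N_2$, and both embed in an $\bff$-simple module $N'$ by Lemma~\ref{lem:minimal}(2). We obtain a dense morphism $M\to (N')^{2r}$. Now iterate, and project onto some of the summands.

\emph{Step 2: Every chain module $Y$ is a brick.}
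Otherwise $Y$ has a transcendental endomorphism $t$. In the notation of Lemma~\ref{lem:t}, the module $Y'=\bigcup_m L_m$ is infinite dimensional, contains $P$ as a dense submodule, and is finitely generated and torsionfree over $k[t]$. For each $\bff$-simple $N$, the $k[t]$-module $\Hom(N,Y')$ is thus free of finite rank, and it is nonzero by Lemma~\ref{lem:minimal}(2). A dense morphism $P\to N^r$ gives a $k[t]$-linear embedding $\Hom(N,Y')^r\to\Hom(P,Y')$. This bounds $r$, contradicting Step 1.

\emph{Step 3: Let $P\subseteq M$ and $M'$ be $\bff$-simple. There are $\bff$-simple modules $N\supseteq M$ and $N'\supseteq M'$ such that, for every $\bff$-simple $N''\supseteq N'$, no nonzero morphism $N\to N''$ maps $P$ into $M'$.}
Let $r=\dim\Hom(P,M')+1$, and choose a dense morphism $(u_1,\dots,u_r):M\to N^r$ as in Step 1. Each $u_j$ is dense, hence nonzero and injective. For an $\bff$-simple $N'\supseteq M'$, let $J(N')$ be the set of indices $j$ for which some nonzero $\varphi:N\to N'$ satisfies $\varphi u_j(P)\subseteq M'$. By density, the map
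\[
\Hom(N,N')^r\longrightarrow\Hom(P,N'),\qquad(\varphi_j)\longmapsto\sum_j\varphi_ju_j|_P,
\]
is injective. Therefore $|J(N')|\le\dim\Hom(P,M')<r$. Moreover, $J(N')$ can only grow when $N'$ is enlarged. Choose $N'$ with $|J(N')|$ as large as possible, take $j\notin J(N')$, and embed $M$ in $N$ by $u_j$. This proves the claim.

\emph{Step 4.}
We conclude by a fusion argument. Fix an $\bff$-simple module $P$. We construct $\bff$-simple modules $M_s$, indexed by the finite binary sequences $s$, such that $M_\emptyset=P$, each $M_s$ is properly contained in $M_{s0}$ and in $M_{s1}$, and the following holds for distinct $s,s'$ of length $n+1$:
\begin{itemize}
\item[$(*)$] if $N''\supseteq M_{s'}$ is $\bff$-simple, then no nonzero morphism $M_s\to N''$ maps $P$ into $M_{s'|n}$.
\end{itemize}
Given level $n$, start with any proper extensions provided by Lemma~\ref{lem:minimal}(1). Then enlarge them by applying Step 3 to each ordered pair $(s,s')$ in turn. Condition $(*)$ persists under later enlargements, because nonzero morphisms between $\bff$-simple modules are injective.

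For $x\in\{0,1\}^\N$, the chain module $W^x=\bigcup_nM_{x|n}$ is a brick by Step 2. Suppose that $x\neq y$ and that $\varphi:W^x\to W^y$ is nonzero. Choose $n$ with $x|n\neq y|n$ and $\varphi(P)\subseteq M_{y|n}$. Then $\varphi$ restricts to a nonzero morphism $M_{x|n+1}\to M_{y|m}$ for some $m>n$, contradicting $(*)$.
\end{proof}

In the remaining case we imitate Example~\ref{ex:Kronecker}.

\begin{prop}\label{prop:local}
If some $\bff$-simple module $P$ is local, then there is a semibrick of $2^{\aleph_0}$ chain modules.
\end{prop}

\begin{proof}
Let $f_i:P\to M_i$, $i=1,2$, be nonzero morphisms to $\bff$-simple modules. As $P$ is local, the cokernel of $P\to M_1\oplus M_2$ has an $\bff$-simple quotient $N$. So there are morphisms $a_i:M_i\to N$, not both zero, with $a_1f_1=a_2f_2$. Since the $f_i$ are dense, both $a_i$ are nonzero and thus injective. We call this \emph{amalgamation}.

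\emph{Step 1: If $P\subseteq P'\subseteq M$, where $M$ is $\bff$-simple and $P$ is dense in $P'$, then $P'$ is $\bff$-simple.}
Let $\pi:P'\to M'$ be an $\bff$-simple quotient. By density $\pi|_P\neq0$. Amalgamation gives monomorphisms $a:M'\to N$ and $b:M\to N$ with $a\pi=b$ on $P$, hence on $P'$. So $\pi$ is injective.

\emph{Step 2: There is a chain module $Y$ with $Y_0=P$ which has a transcendental endomorphism.}
Suppose that $Y_n\supseteq P$ has been constructed, and let $g:P\to Y_n$ be nonzero. Amalgamating $g$ with the inclusion, we obtain $a,b:Y_n\to N$ with $a|_P=bg$. If we embed $Y_n$ in $N$ by $b$, then $a$ extends $g$. Repeating this for a basis of $\Hom(P,Y_n)$, and using Lemma~\ref{lem:minimal}(1), we find an $\bff$-simple $Y_{n+1}\supsetneq Y_n$ such that every morphism $P\to Y_n$ extends to a morphism $Y_n\to Y_{n+1}$. Put $Y=\bigcup_nY_n$. Extensions are unique by density, so restriction is a bijection $\End(Y)\to\Hom(P,Y)$. By Lemma~\ref{lem:minimal}(2), $\End(Y)$ is infinite dimensional.

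Let $A\subseteq\End(Y)$ be a finite dimensional subalgebra, and choose $n$ with $AP\subseteq Y_n$. Then $AY_n/Y_n$ is a quotient of a direct sum of copies of $Y_n/P$. So $P$ is dense in $AY_n$, and $AY_n$ is $\bff$-simple by Step 1. Since $A$ acts faithfully on $AY_n$, Lemma~\ref{lem:minimal}(3) gives $\dim A\le c$.

If $\End(Y)$ were algebraic over $k$, it would thus be algebraic of bounded degree. By the theorem of Jacobson, Kaplansky and Levitzki \cite[\S6.4]{He}, every finitely generated subalgebra of such an algebra is finite dimensional. This would imply $\dim\End(Y)\le c$, a contradiction.

\emph{Step 3.}
Fix a transcendental $t\in\End(Y)$. The module $B=k(t)\otimes_{k[t]}Y$ contains $Y$ and is a direct limit of copies of $Y$, so $B\in\Fcal$. The modules $L_m$ from Lemma~\ref{lem:t} are $\bff$-simple by Step 1. Choose $m_0$ such that $\dim L_{m+1}/L_m$ has a constant value $e>0$ for $m\ge m_0$, and set $L=L_{m_0}$. Denote by $k[t]_{\le n}$ the polynomials of degree at most $n$. For a monic polynomial $q$ of degree $n$, put
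\[
L(q)=q^{-1}L_{m_0+n}=q^{-1}k[t]_{\le n}L\subseteq B,\qquad T_q=L(q)/L .
\]
Then $L(q)\cong L_{m_0+n}$ is $\bff$-simple, and $T_q$ is a torsion module of dimension $en$.

If $q,q'$ are coprime of degrees $n,n'$, then $k[t]_{\le n+n'}=q'k[t]_{\le n}+qk[t]_{\le n'}$. Hence $L(qq')=L(q)+L(q')$, and comparing dimensions yields $T_{qq'}=T_q\oplus T_{q'}$. So $B/L$ contains the direct sum of the $T_p$, where $p$ runs through the infinitely many monic irreducible polynomials. For $T\in\bft$, the space $\Hom(T,B/L)$ embeds in $\Ext^1(T,L)$ and is finite dimensional. Therefore $\Hom(T,T_p)=0$ for all but finitely many $p$.

Taking products of sufficiently many new irreducible polynomials, we can now choose pairwise coprime monic polynomials $q_1,q_2,\dots$ such that
\[
\Hom(T_{q_i},T_{q_j})=0\ \text{ for } i<j,\qquad \deg q_j>\sum_{i<j}\deg q_i\ \text{ for all } j .
\]

\emph{Step 4.}
For an infinite set $I$ of positive integers, let $W^I$ be the chain module with terms $W^I_n=L(\prod_{i\in I,\,i\le n}q_i)$. Let $\varphi:W^I\to W^J$ be nonzero, hence injective. For all large $n$ we have $\varphi(L)\subseteq W^J_n$, and the induced map
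\[
\bigoplus_{i\in I,\ i\le n}T_{q_i}=W^I_n/L\longrightarrow W^J/W^J_n\cong\bigoplus_{j\in J,\ j>n}T_{q_j}
\]
is zero. So $\varphi$ embeds $W^I_n$ in $W^J_n$ for all large $n$.

If $I=J$, this shows that $\varphi$ is bijective. If $I\setminus J$ is infinite, it gives a contradiction, since $\dim W^I_n>\dim W^J_n$ for all $n\in I\setminus J$. Letting $I$ run through an almost disjoint family of $2^{\aleph_0}$ infinite sets, we obtain the required semibrick.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seeds}]
The semibrick is provided by Proposition~\ref{prop:nonlocal} or~\ref{prop:local}. The condition $\Hom(W_n,W')\neq0$ holds by Lemma~\ref{lem:minimal}(2).
\end{proof}

\section{Large semibricks}

Let $\Lambda$ be a $\tau$-tilting infinite artin algebra, and let $\Ccal$ be as in Theorem~\ref{thm:seeds}. We write
\[
\Ccal=\{S\}\cup\{W^i\mid i\in I\cup\{\infty\}\},
\]
where $|I|=2^{\aleph_0}$, and we set $\Delta=\End(S)$. In this section we build tight semibricks from extensions of direct sums of the $W^i$ by direct sums of copies of $S$.

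For a chain module $W$, the standard presentation $0\to\bigoplus W_n\to\bigoplus W_n\to W\to0$ gives an exact sequence
\begin{equation}\label{eq:telescope}
\prod_n\Hom(W_n,Y)\xrightarrow{\ \partial\ }\prod_n\Hom(W_n,Y)\longrightarrow\Ext^1(W,Y),
\qquad \partial(y_n)=(y_n-y_{n+1}|_{W_n}).
\end{equation}
It is natural in $Y$, and $\ker\partial=\Hom(W,Y)$.

\begin{lem}\label{lem:ext}
Let $W\in\Ccal\setminus\{S\}$. After passing to a subchain, there are morphisms $h_n:W_n\to S$ such that $h_n$ does not extend to $W_{n+1}$. Moreover, $\Ext^1(W,S)\neq0$.
\end{lem}

\begin{proof}
By restriction, the $H_n=\Hom(W_n,S)$ form a descending chain of nonzero $\Delta$-subspaces of $H_0$, with intersection $\Hom(W,S)=0$. Pass to a strictly descending subchain, and choose $h_n\in H_n\setminus H_{n+1}$.

Suppose that $\Ext^1(W,S)=0$. For each $(c_n)\in\Delta^\N$ there is then a unique $(y_n)$ with $\partial(y_n)=(c_nh_n)$. If $y_0=0$ and $c_n=0$ for all $n<m$, then $y_m=0$ by density. So $c_mh_m$ extends to $W_{m+1}$, and $c_m=0$. Hence $(c_n)\mapsto y_0$ is a $\Delta$-linear embedding $\Delta^\N\to H_0$. But $\Delta^\N$ has uncountable dimension, whereas $H_0=\bigcup_m\Hom(W_0,S_m)$ is countably generated over the center of $\Lambda$, and thus over $\Delta$.
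\end{proof}

Let $\Sub_I(\Delta)$ be the category of right $\Delta$-vector spaces $V$ equipped with a family of subspaces $(V_i)_{i\in I}$. Its morphisms are the linear maps which preserve each of the subspaces.

\begin{thm}\label{thm:embedding}
There is a fully faithful additive functor $X:\Sub_I(\Delta)\to\lMod\Lambda$ such that every semibrick consisting of modules of the form $X(V)$ is tight.
\end{thm}

\begin{proof}
\emph{The construction.} Given $V$ in $\Sub_I(\Delta)$, put $V_\infty=V$. We abbreviate $V\otimes_\Delta S$ to $V\otimes S$, and note that $\Hom(S,V\otimes S)=V$. For $i\in I\cup\{\infty\}$, the split inclusion $V_i\subseteq V$ identifies
\[
E_i=\Ext^1(W^i,V_i\otimes S)
\]
with a subspace of the right $\End(W^i)$-vector space $\Ext^1(W^i,V\otimes S)$. Choose a basis of each $E_i$. Let $Q$ be the direct sum which has one copy of $W^i$ for each basis element of $E_i$, for all $i$. Define $X=X(V)$ by the exact sequence
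\begin{equation}\label{eq:X}
0\longrightarrow V\otimes S\longrightarrow X\longrightarrow Q\longrightarrow0
\end{equation}
whose components are the chosen basis elements. Then $X\in\Filt\Ccal\subseteq\Fcal$.

The connecting map $\Hom(W^i,Q)\to\Ext^1(W^i,V\otimes S)$ is injective with image $E_i$. Since $\Ccal$ is a semibrick, we obtain
\begin{equation}\label{eq:props}
\Hom(S,X)=V,\qquad\Hom(W^i,X)=0,\qquad
E_i=\ker\bigl(\Ext^1(W^i,V\otimes S)\to\Ext^1(W^i,X)\bigr).
\end{equation}

\emph{Morphisms.} Let $X'=X(V')$, with corresponding spaces $E'_i$. As $\Hom(Q,X')=0$, restriction is an injective map
\[
\Hom(X,X')\longrightarrow\Hom(V\otimes S,X')=\Hom_\Delta(V,V').
\]
A linear map $\varphi$ lies in its image if and only if the pushout of \eqref{eq:X} along $V\otimes S\to X'$ splits. By \eqref{eq:props}, this means that $\varphi\otimes S$ maps $E_i$ into $E'_i$ for all $i$. Equivalently, the composite $V_i\to V'\to V'/V'_i$ is killed by the functor $\Ext^1(W^i,-\otimes S)$. This functor on vector spaces is faithful, because $\Ext^1(W^i,S)\neq0$ by Lemma~\ref{lem:ext}. So the condition says that $\varphi(V_i)\subseteq V'_i$ for all $i$. Restriction is compatible with composition, hence $X$ is a fully faithful functor.

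\emph{Tightness.} Let $(Y_\alpha)_{\alpha\le\lambda}$ be a filtration of $Y$ by modules in the image of the functor, with $\lambda$ a limit ordinal, and let $f:X=X(V)\to Y$. Each $Y/Y_\alpha$ lies in $\Filt\Ccal$. By \eqref{eq:props} and Lemma~\ref{lem:chain}(2), we also have
\begin{equation}\label{eq:noW}
\Hom(W^i,Y/Y_\alpha)=0\quad\text{for all $i$ and all $\alpha\le\lambda$.}
\end{equation}
Regard the elements of $V$ as morphisms $S\to X$, and put
\[
U_\alpha=\{v\in V\mid fv(S)\subseteq Y_\alpha\}.
\]
By Lemma~\ref{lem:chain}(1), $V=\bigcup_{\alpha<\lambda}U_\alpha$. If $U_\alpha=V$ for some $\alpha<\lambda$, then $X\to Y/Y_\alpha$ factors through $Q$. It vanishes by \eqref{eq:noW}, and we are done.

Otherwise there are ordinals $\alpha_0<\alpha_1<\cdots<\lambda$ and elements $v_n\in U_{\alpha_{n+1}}\setminus U_{\alpha_n}$. Let $\delta=\sup_n\alpha_n$, let $W=W^\infty$, and take $h_n:W_n\to S$ as in Lemma~\ref{lem:ext}. Since $V_\infty=V$, the map $\Ext^1(W,V\otimes S)\to\Ext^1(W,X)$ is zero by \eqref{eq:props}. The naturality of \eqref{eq:telescope} then yields morphisms $y_n:W_n\to X$ with
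\begin{equation}\label{eq:y}
y_n-y_{n+1}|_{W_n}=v_nh_n\quad\text{for all } n.
\end{equation}
Modulo $Y_\delta$, the maps $fy_n$ are compatible. They define a morphism $W\to Y/Y_\delta$, which is zero by \eqref{eq:noW}. So the finitely generated module $fy_0(W_0)$ lies in $Y_\delta$, and hence in $Y_{\alpha_m}$ for some $m$.

Let a bar denote composition with $X\to Y\to Y/Y_{\alpha_m}$. Then $\bar y_0=0$, and $\bar v_n=0$ for $n<m$, while $\bar v_m\neq0$. By \eqref{eq:y} and density, $\bar y_m=0$. Therefore
\[
\bar y_{m+1}|_{W_m}=-\bar v_mh_m .
\]
Now apply Proposition~\ref{prop:filt} to the tight semibrick $\Ccal$. It shows that $\bar v_m:S\to Y/Y_{\alpha_m}$ is injective with cokernel in $\Filt\Ccal\subseteq\Fcal$. As $W_m$ is dense in $W_{m+1}$, the map $\bar y_{m+1}$ factors through $\bar v_m$. Thus $h_m$ extends to $W_{m+1}$, a contradiction.
\end{proof}

It remains to find semibricks in $\Sub_I(\Delta)$. A \emph{graph} is a nonempty set with a binary relation, and homomorphisms of graphs are the maps preserving the relation. The next lemma adapts an argument of Prze\'zdziecki \cite{Prz}, see also \cite{GP}.

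\begin{lem}\label{lem:graphs}
One can assign to each graph $\Gamma$ a nonzero object $V(\Gamma)$ of $\Sub_I(\Delta)$ such that the morphisms $V(\Gamma)\to V(\Gamma')$ are precisely the finite formal $\Delta$-linear combinations of homomorphisms $\Gamma\to\Gamma'$. If the identity is the only endomorphism of $\Gamma$, then $\End V(\Gamma)\cong\Delta$.
\end{lem}

\begin{proof}
Let $N$ be the right $\Delta$-vector space whose basis is the set of all sequences $x:\N\to\Gamma$. Each map $a:\N\to\N$ gives a linear operator $a^*:x\mapsto xa$. Let $R\subseteq N$ be spanned by the $x$ for which $(x(0),x(1))$ is an edge. We equip $V(\Gamma)=N\oplus N$ with the $2^{\aleph_0}$ subspaces
\[
N\oplus0,\qquad 0\oplus N,\qquad R\oplus0,\qquad\{(v,a^*v)\mid v\in N\}\quad(a\in\N^\N).
\]
The morphisms $V(\Gamma)\to V(\Gamma')$ are then the maps $\varphi\oplus\varphi$, where $\varphi:N\to N'$ is linear, commutes with all $a^*$, and satisfies $\varphi(R)\subseteq R'$. Distinct homomorphisms $f_1,\dots,f_s:\Gamma\to\Gamma'$ and scalars $c_j\in\Delta$ define such a map by
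\begin{equation}\label{eq:phi}
\varphi(x)=\sum_j(f_jx)\,c_j .
\end{equation}
The $c_j$ are determined by $\varphi$, since the $f_jx$ are distinct for a suitable $x$.

Conversely, let $\varphi$ be given. For a nonempty countable subset $C\subseteq\Gamma$, choose a sequence $x$ with image $C$, and define $b(n)=\min x^{-1}(x(n))$. Then $xb=x$, so $\varphi(x)=b^*\varphi(x)$. Every basis element occurring in $\varphi(x)$ is therefore constant on the fibres of $x$, and has the form $fx$ for a unique map $f:C\to\Gamma'$. Every sequence in $C$ has the form $xa$. So there is a unique linear combination $\varphi_C$ of maps $C\to\Gamma'$ which computes $\varphi$ on all sequences in $C$, as in \eqref{eq:phi}.

For $C\subseteq C'$, the combination $\varphi_{C'}$ restricts to $\varphi_C$. The number of terms is thus monotone in $C$. It is bounded, because a countable union of countable sets is countable. Choose $C_0$ for which it is maximal. For every countable $C\supseteq C_0$, restriction is then a bijection from the terms of $\varphi_C$ to those of $\varphi_{C_0}$, and it preserves the coefficients. So the terms glue to maps $f_j:\Gamma\to\Gamma'$, pairwise distinct on $C_0$, which satisfy \eqref{eq:phi} with all $c_j\neq0$.

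Finally, given an edge $(p,q)$, choose $x$ with $x(0)=p$ and $x(1)=q$ whose image contains $C_0$. The $f_jx$ are distinct basis elements and $\varphi(x)\in R'$, so each $(f_j(p),f_j(q))$ is an edge. Hence the $f_j$ are homomorphisms. The last assertion follows from \eqref{eq:phi}.
\end{proof}

A class of graphs is \emph{rigid} if the identities are the only homomorphisms between its members. There are rigid sets of every cardinality, since every small discrete category embeds fully in the category of graphs \cite[Theorem 2.65]{AR}. \emph{Vop\v{e}nka's principle} states that there is no rigid proper class \cite[Chapter 6]{AR}. Combining Theorem~\ref{thm:embedding} with Lemma~\ref{lem:graphs}, we obtain the following.

\begin{cor}\label{cor:large}
Over a $\tau$-tilting infinite artin algebra there are tight semibricks of every cardinality. If Vop\v{e}nka's principle fails, there is a tight semibrick which is a proper class.
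\end{cor}

\section{Applications to wide and localizing subcategories}

We are now ready to prove the results stated in the Introduction.

\begin{thm}\label{thm:dichotomy}
The following statements are equivalent for an artin algebra $\Lambda$.
\begin{itemize}
\item[(i)] $\Lambda$ is $\tau$-tilting finite.
\item[(ii)] $\CWide(\Lambda)$ is a set.
\item[(iii)] Every wide coreflective subcategory of $\lMod\Lambda$ is closed under products.
\item[(iv)] The torsion classes in $\lMod\Lambda$ form a set.
\item[(v)] The bricks in $\lMod\Lambda$ form a set, up to isomorphism.
\item[(vi)] Every semibrick in $\lMod\Lambda$ is finite.
\end{itemize}
If they fail, then the power set of any set embeds in the poset $\CWide(\Lambda)$. The embedding can be chosen so that no subcategory in its image contains a nonzero finitely generated module.
\end{thm}

\begin{proof}
It is known that (i) implies the other conditions. Indeed, by \cite[Theorem 5.9]{AS} and the discussion following it, there are then finitely many wide subcategories closed under coproducts, and all of them are closed under products. By \cite[Theorem 4.8]{AMV} there are finitely many torsion classes in $\lMod\Lambda$. By \cite{Se}, applied to the quotients of $\Lambda$ by the maximal ideals of its center, all bricks are finitely generated, so there are finitely many of them.

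(iii) $\Rightarrow$ (ii): A wide coreflective subcategory is closed under coproducts. If it is also closed under products, it is the category of modules over the target of a ring epimorphism, and hence it is definable. The definable subcategories form a set, see \cite[Chapter 5]{Pre}.

Now let $\Lambda$ be $\tau$-tilting infinite. By Corollary~\ref{cor:large} there is a tight semibrick $\Scal$ of any prescribed cardinality, so (v) and (vi) fail. Distinct subsets $\Scal'\subseteq\Scal$ generate distinct torsion classes, since $\Scal\setminus\Scal'\subseteq(\Scal')^{\perp_0}$. So (iv) fails.

By Proposition~\ref{prop:filt}, each $\Filt\Scal'$ is wide and coreflective, and $\Scal\cap\Filt\Scal'=\Scal'$. Thus $\Scal'\mapsto\Filt\Scal'$ is an embedding of posets, and (ii) fails. Finally, the members of $\Scal$ have the form $X(V)$ and contain the chain module $S$. So every nonzero module in $\Filt\Scal$ has infinite length.
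\end{proof}

A representation-infinite hereditary artin algebra has infinitely many preprojective bricks. Over such an algebra, the subcategories described in \cite[Theorem 7.1]{AS} are therefore only a set inside the proper class $\CWide(\Lambda)$.

\begin{thm}\label{thm:VP}
Let $\Lambda$ be a $\tau$-tilting infinite artin algebra. Then every wide subcategory of $\lMod\Lambda$ closed under coproducts is coreflective if and only if Vop\v{e}nka's principle holds.
\end{thm}

\begin{proof}
Under Vop\v{e}nka's principle, every full subcategory of a locally presentable category which is closed under colimits is coreflective \cite[Theorem 6.28]{AR}. If the principle fails, take a tight semibrick $\Scal$ which is a proper class. By Proposition~\ref{prop:filt}, $\Filt\Scal$ is wide and closed under coproducts, but not coreflective.
\end{proof}

For $\tau$-tilting finite algebras, all wide subcategories closed under coproducts are coreflective by \cite[Theorems 4.6 and 5.9]{AS}. So the matter is now settled for every artin algebra.

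We close with derived categories. A triangulated subcategory is \emph{localizing} if it is closed under coproducts, and \emph{strictly localizing} if in addition its inclusion has a right adjoint.

\begin{thm}\label{thm:derived}
Let $\Dcal$ be the unbounded derived category of $\mathrm{Qcoh}\,\mathbb P^1_k$ for a field $k$, or of $\lMod\Lambda$ for a $\tau$-tilting infinite artin algebra $\Lambda$.
\begin{enumerate}
\item The power set of any set embeds in the poset of strictly localizing subcategories of $\Dcal$. In particular, these form a proper class.
\item Every localizing subcategory of $\Dcal$ is strictly localizing if and only if Vop\v{e}nka's principle holds.
\end{enumerate}
\end{thm}

\begin{proof}
The projective line is derived equivalent to the Kronecker algebra, so it suffices to treat $\lMod\Lambda$. For a tight semibrick $\Scal$, let $\Dcal_\Scal$ consist of the complexes with all cohomologies in $\Filt\Scal$. This is a localizing subcategory by Proposition~\ref{prop:filt}(2).

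(1) Take a tight semibrick $\Scal$ of the prescribed cardinality. The localizing subcategory generated by a subset $\Scal'\subseteq\Scal$ is strictly localizing, as it is generated by a set of objects \cite{AJS}. It is contained in $\Dcal_{\Scal'}$, so its intersection with $\Scal$ is $\Scal'$. This gives the embedding.

(2) Under Vop\v{e}nka's principle, every localizing subcategory of the derived category of a ring is coreflective \cite{CGR}. If the principle fails, take a tight semibrick $\Scal$ which is a proper class. Suppose that an injective cogenerator $E$ of $\lMod\Lambda$ has a coreflection $Y\to E$ with $Y\in\Dcal_\Scal$.

The truncation $\tau^{\le-1}Y$ lies in $\Dcal_\Scal$ and has no nonzero morphism to $E$. So the canonical morphism $\tau^{\le-1}Y\to Y$ is zero, which means that $H^n(Y)=0$ for $n<0$. Consequently,
\[
\Hom(X,H^0(Y))\cong\Hom_\Dcal(X,Y)\cong\Hom(X,E)\neq0\quad\text{for all } X\in\Scal .
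\]
By Proposition~\ref{prop:filt}(1), all members of $\Scal$ occur as factors of one filtration of $H^0(Y)$. This is impossible for a proper class.
\end{proof}

\end{document}
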